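\documentclass[pra,preprint,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,bm}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}

\begin{document}

\title{Universal Equation for Efimov States with Arbitrarily Strong Losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Efimov trimers that can decay into deep dimers have widths governed by an inelasticity parameter $\eta_*$. Their complex energies follow from Efimov's equation, provided its universal function is known in the complex plane. The spectrum for arbitrary $\eta_*$ has been determined at infinite scattering length $a$, where every trimer disappears at $\eta_*=\pi s_0/2$. We construct the universal function on the whole physical sheet and use it to treat finite $a$. For $a<0$, trimers exist if and only if $\eta_*<\pi s_0/2$. For $a>0$, no amount of loss eliminates them. We prove that the universal function has a branch point at a complex angle, which corresponds to a normalizable trimer that survives complete absorption at short distances. Its energy is a universal complex multiple of the dimer binding energy and does not depend on the 3-body parameter.
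\end{abstract}

\maketitle

Identical bosons whose $S$-wave scattering length $a$ greatly exceeds the range of their interaction have low-energy properties that do not depend on the shape of the potential. The best known is the tower of 3-body bound states predicted by Efimov \cite{Efimov,BH,NE}. In units $\hbar=m=1$, their energies $E=-\kappa^2$ satisfy
\beq
\kappa^2+\frac1{a^2}=\kappa_*^2\,e^{2\pi n/s_0}\,e^{[\Delta(\xi)+2i\eta_*]/s_0},
\qquad \tan\xi=-a\kappa .
\label{efimov}
\eeq
Here $s_0=1.0062378$, $n$ is an integer, $\kappa_*$ is the 3-body parameter, and the universal function is normalized by $\Delta(-\pi/2)=0$. Efimov derived this equation for $\eta_*=0$. Braaten, Hammer, and Kusunoki \cite{BHK} computed $\Delta(\xi)$ numerically and added the inelasticity parameter to describe decays into deep dimers. A wave that reaches short distances returns with probability $e^{-4\eta_*}$ (their $\eta$ is $4\eta_*$). When $\eta_*>0$ the angle $\xi$ is complex. Since their $\Delta$ was a fit to data at real $\xi$, they could treat only small imaginary parts.

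Much more is now known for real $\xi$. The fit has been refined \cite{NE,GGHK}, and an expansion with logarithms has been found at $\xi=-\pi$ \cite{Wang}. Castin and Werner \cite{CW} obtained $\Delta'(-\pi/2)=2.125850$. Gogolin, Mora, and Egger \cite{GME} solved exactly for the scattering length $a_-<0$ at which a lossless trimer reaches zero energy. Up to powers of $e^{\pi/s_0}$, their formula gives
\beq
\kappa_*|a_-|=1.50763 .
\label{gme}
\eeq

For strong losses, the closest earlier result is Werner's solution at $1/a=0$ \cite{Werner}. There the spectrum rotates rigidly by the angle $2\eta_*/s_0$, and no normalizable state remains once $\eta_*$ reaches
\beq
\eta_c=\pi s_0/2\approx1.58 .
\eeq
Other non-Hermitian extensions make the scattering length \cite{complexa} or the exponent $s_0$ \cite{TYE} complex. There are also numerical signs that $\Delta$ has structure away from the real axis. Lossless Efimov resonances move on closed loops \cite{HHN,Dawid}, and Ref.~\cite{Wang} reports branch points at $|\xi+\pi|\simeq0.4458$.

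In this paper, we continue $\Delta(\xi)$ to the whole physical sheet and analyze Eq.~(\ref{efimov}) for all $a$ and $\eta_*$. The results are collected in Table~\ref{tab}. The main one is that for $a>0$ at least one trimer survives the limit $\eta_*\to\infty$. The proof is analytic, and its only numerical input is the value of $s_0$ and Eq.~(\ref{gme}). It does not determine the energy of this state or show that the state is unique.

\begin{table}[htb]
\begin{tabular}{c||c|c|c}
 & $a<0$ & $1/a=0$ \cite{Werner} & $a>0$\\
\hline\hline
$0<\eta_*<\eta_c$ & infinite & infinite & infinite\\
$\eta_*=\eta_c$ & none & none & infinite\\
$\eta_*>\eta_c$ & none & none & finite (shown for $\eta_*\ne2\eta_c$)\\
$\eta_0<\eta_*\le\infty$ & none & none & at least one
\end{tabular}
\caption{The number of Efimov states in the zero-range theory. The finite constant $\eta_0$ is independent of $a$ and $\kappa_*$.}
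\label{tab}
\end{table}

Our starting point is the zero-range integral equation \cite{STM} for total angular momentum zero. The wave function is $\Psi=\sum_if(p_i)/(\frac12\sum_ip_i^2+\kappa^2)$, where $\sum_i{\bf p}_i=0$ and
\beq
\left(\sqrt{\kappa^2+\tfrac34p^2}-\frac1a\right)f(p)
=\frac1{\pi^2}\int\frac{d^3q\,f(q)}{p^2+{\bf p}\cdot{\bf q}+q^2+\kappa^2}.
\label{stm}
\eeq
The 3-body parameters enter through the condition
\beq
p^2f(p)\to C\left[(\sqrt3\,p/\kappa_*)^{is_0}-e^{-2\eta_*}(\sqrt3\,p/\kappa_*)^{-is_0}\right]
\qquad(p\to\infty),
\label{bc}
\eeq
whose first term is the wave moving toward short distances. By an Efimov state we mean a solution with $C\ne0$ and $\Re\kappa>0$, so that $\Psi$ is square integrable.

Following Ref.~\cite{GME}, we set $p=(2\kappa/\sqrt3)\sinh x$ and extend $\phi(x)=pf(p)\cosh x$ as an odd function. With $t=1/(a\kappa)=-\cot\xi$, Eq.~(\ref{stm}) becomes
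\beq
\psi(x)\equiv\left(1-\frac t{\cosh x}\right)\phi(x)=\int_{-\infty}^\infty dy\,k(x-y)\phi(y),
\qquad
k(x)=\frac4{\sqrt3\,\pi}\ln\frac{2\cosh x+1}{2\cosh x-1}.
\label{main}
\eeq
Thus $\phi=(1+V)\psi$, where $V(x)=t/(\cosh x-t)$. The Fourier transform of the kernel is $\tilde k(s)=8\sinh(\pi s/6)/[\sqrt3\,s\cosh(\pi s/2)]$. The only real roots of $\tilde k=1$ are $\pm s_0$, and we write $\lambda=-\tilde k'(s_0)=1.35279$. A bounded solution behaves as $A_+e^{is_0x}+A_-e^{-is_0x}$ for $x\to+\infty$. We define the reflection amplitude by
\beq
S(t)=e^{2i\delta(t)}=-A_+/A_- .
\eeq
The condition (\ref{bc}) then reads
\beq
S(t)=e^{2\eta_*}\,(\kappa/\kappa_*)^{2is_0},
\label{quant}
\eeq
which is Eq.~(\ref{efimov}) with $\Delta=2\delta(t)+s_0\ln(1+t^2)$.

We will often deform the contour in Eq.~(\ref{main}). The kernel is even, falls off like $e^{-|\Re x|}$, and is analytic except for cuts on the imaginary axis beyond $\pm i\pi/3$. It also obeys $k(x\pm i\pi)=-k(x)$ for $\Re x>0$. If the contour is a graph over the real axis, the integral continues $\psi$ to all points within a vertical distance $\pi/3$ of it. By repeating this step, we can move the contour without changing $A_\pm$, as long as it crosses no pole of $V$. For example, when $\kappa$ is complex, real $p$ corresponds to a curved contour in $x$. It can be straightened by rotating $p$ until $\arg p=\arg\kappa$. No pole is crossed, because $\kappa\cosh x=(\kappa^2+\frac34p^2)^{1/2}$ is never real during the rotation.

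We now construct $S$ for complex $t$ by the Fredholm method of Jost and Pais \cite{JP}. Let
\beq
G_\pm(x)=\int\frac{ds}{2\pi}\,\frac{e^{isx}\,\tilde k(s)}{1-\tilde k(s)\mp i0},
\qquad
g_\pm(x,y)=G_\pm(x-y)-G_\pm(x+y).
\eeq
The functions $G_\pm$ are bounded and analytic for $|\Im x|\le\pi/4$. As $\Re x\to+\infty$, they approach $\pm(i/\lambda)e^{\pm is_0x}$ exponentially fast. For $t$ outside the cut $[1,\infty)$, the bounded odd solutions of Eq.~(\ref{main}) are the solutions of
\beq
\psi(x)=-2iA_-\sin s_0x+\int_0^\infty dy\,g_+(x,y)V(y)\psi(y).
\label{LS}
\eeq
Its limit at large $x$ gives $S=1+(4i/\lambda)\langle\sin s_0x|V(1-g_+V)^{-1}|\sin s_0x\rangle$. Since $g_+-g_-=(4i/\lambda)\sin s_0x\,\sin s_0y$ has rank one, this is a ratio of determinants:
\beq
S(t)=\frac{D_-(t)}{D_+(t)},\qquad
D_\pm(t)=\sum_{n=0}^\infty\frac{(-1)^n}{n!}\int_0^\infty\det[g_\pm(x_i,x_j)]\prod_{i=1}^nV(x_i)\,dx_i .
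\label{fred}
\eeq
The series converge by Hadamard's inequality and are analytic in the cut plane. The term of first order in $t$ gives
\beq
\delta'(0)=\frac\pi{2\lambda}\left(1-\frac1{\cosh\pi s_0}\right)=1.062925,
\label{slope}
\eeq
in agreement with Ref.~\cite{CW}. Complex conjugation gives $S(\bar t)=1/\overline{S(t)}$, so $|S|=1$ for real $t<1$.

Denting the contour continues $D_\pm$ through any point $t>1$ of the cut. Near the endpoint, we set $t=\cos\alpha$. The integrands are even, so each integral can be extended to the whole line and shifted to $\Im x=-\pi/8$. This picks up the pole at $x=-i\alpha$. Its residue is proportional to $1/\sin\alpha$, but the determinant supplies a factor $\alpha^2$. Hence $D_\pm$ are analytic at $\alpha=0$, and $|S|\to1$ as $t\to1$.

Our bounds on $S$ come from conservation of probability on several contours. For a contour that ends on the line $\Im x=-\gamma$, let $h(u)=\phi(u-i\gamma)$ and define the flux
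\beq
J_\gamma=\lim_{\Lambda\to\infty}\Im\!\int_0^\Lambda\!du\int_\Lambda^\infty\!du'\,\bar h(u)k(u-u')h(u')
=\frac\lambda2\left(|A_+|^2e^{2\gamma s_0}-|A_-|^2e^{-2\gamma s_0}\right).
\label{flux}
\eeq
We have used $2\int_0^\infty dz\,z\,k(z)\sin s_0z=\lambda$. Thus $J_\gamma\ge0$ means $|S|\ge e^{-2\gamma s_0}$.

On the real axis, we multiply Eq.~(\ref{main}) by $\bar\phi$, integrate over $(0,\Lambda)$, and take the imaginary part. The result is $J_0=-\Im t\int_0^\infty dx\,|\phi|^2/\cosh x$. For $\Im t>0$, this excludes a solution with $A_-=0$. So $D_+$ has no zeros there, $S$ is analytic, and
\beq
|S(t)|<1\qquad(\Im t>0).
\label{schur}
\eeq
The same steps can be applied to Eq.~(\ref{stm}) for real $p$, using
\[
\Im\sqrt{\kappa^2+\tfrac34p^2}=\frac{\Im\kappa^2}{2\pi^2}\int\frac{d^3q}{|p^2+{\bf p}\cdot{\bf q}+q^2+\kappa^2|^2}.
\]
The terms with $q<\Lambda$ combine into the norm of $\Psi$, and those with $q>\Lambda$ give the flux. We find that $J_\gamma$, with $\gamma=\arg\kappa$, is a positive multiple of $\Im\kappa^2\,\|\Psi\|^2$. An Efimov state with $\eta_*>0$ has $J_\gamma>0$, so it has $0<\arg\kappa<\pi/2$. Taking $a<0$, we also obtain
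\beq
|S(t)|\ge e^{-2\gamma s_0}\qquad(t=-|t|e^{-i\gamma},\ \ 0\le\gamma\le\pi/2),
\label{left}
\eeq
where the endpoints follow by continuity.

The key estimate is a lower bound on $|S|$ along part of the cut. To obtain it, we bend the right half of the contour so that it runs down the imaginary axis to $-i\gamma$ and then horizontally to the right. The left half is its reflection through the origin. We treat two cases:
\[
\text{(i)}\ \ t=iy,\ y>0,\ \ \gamma=\pi/2;\qquad\qquad
\text{(ii)}\ \ t>1\ \text{(upper edge)},\ \ \gamma=\pi .
\]
In neither case is a pole of $V$ crossed. The bent contour is a limit of graphs, and the limit is harmless because the singularities of $k$ are logarithmic. With $v(w)=\phi(-iw)$ for $0<w<\gamma$, Eq.~(\ref{main}) splits into
\begin{align}
[1-t/\cosh(u-i\gamma)]\,h&=K_1h-i\zeta Bv,\label{hor}\\
[1-t/\cos w]\,v&=\zeta B^Th-iK_2v,\label{ver}
\end{align}
where the kernels are
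\begin{align*}
K_1(u,u')&=k(u-u')-k(u+u'-2i\gamma),\\
\zeta B(u,w)&=k(u-i\gamma+iw)-k(u-i\gamma-iw),\\
K_2(w,w')&=k(0^+-i|w-w'|)-k(0^+-iw-iw').
\end{align*}
We take $\zeta=1$ in case (i) and $\zeta=i$ in case (ii). Then $K_1$, $B$, and the bracket in Eq.~(\ref{hor}) are all real. Pairing Eq.~(\ref{hor}) with $h$ and taking the imaginary part gives $J_\gamma=\Re\,\zeta\langle h,Bv\rangle$. Pairing Eq.~(\ref{ver}) with $v$ and taking the real part then gives
\beq
J_\gamma=\zeta^2\langle v,Tv\rangle,\qquad T=1-\frac{\Re t}{\cos w}-\Im K_2 .
\label{JT}
\eeq

The kernel $\Im K_2$ is piecewise constant. For $0<\theta<2\pi$, $\Im k(0^+-i\theta)$ equals $4/\sqrt3$ on $(\pi/3,2\pi/3)$, equals $-4/\sqrt3$ on $(4\pi/3,5\pi/3)$, and vanishes elsewhere. On the interval $(0,\pi/2)$, let $P$ and $Q$ be the operators whose kernels equal $4/\sqrt3$ for $\pi/3<w+w'<2\pi/3$ and for $w'-w>\pi/3$, respectively, and vanish otherwise. We define
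\beq
L=1+P-Q-Q^T .
\eeq
The operator $L-1$ integrates over $|\frac\pi3-w|<w'<\frac\pi2-|\frac\pi6-w|$. Direct integration shows that the functions $\sin2nw$, $n\ge1$, are eigenfunctions of $L$ with eigenvalues $1+4\sin(2\pi n/3)/(\sqrt3\,n)$. They form a complete set, so
\beq
0\le L\le3 .
\label{L}
\eeq
In case (i) we have $T=L$, and therefore
\beq
J_{\pi/2}=\langle v,Lv\rangle .
\label{Ji}
\eeq

In case (ii), the operator $T$ is indefinite, but $v$ obeys a constraint. Equation (\ref{ver}) says that $Tv=iB^Th-i(\Re K_2)v$. Both $B(u,w)$ and $\Re K_2(w,w')$ are invariant under $w\to\pi-w$, so $Tv$ is symmetric about $\pi/2$. For $0<w<\pi/2$, set $v_1=v(w)$, $v_2=v(\pi-w)$, and $\tau=t/\cos w$. The two halves of $Tv$ are
\begin{align*}
(Tv)_1&=(L-\tau)v_1-(P-Q+Q^T)v_2,\\
(Tv)_2&=(1+\tau-P-Q-Q^T)v_2-(P+Q-Q^T)v_1 .
\end{align*}
Because they are equal, we may write
$\langle v,Tv\rangle=\Re[\langle v_1+2v_2,(Tv)_1\rangle-\langle v_2,(Tv)_2\rangle]$.
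The terms containing $Q-Q^T$ drop out of this combination, and we are left with
\beq
J_\pi=\langle v_1+v_2,(\tau-L)(v_1+v_2)\rangle+2\langle v_2,Lv_2\rangle .
\label{Jii}
\eeq
By Eq.~(\ref{L}), both terms are nonnegative when $t\ge3$. We conclude that
\beq
|S(t+i0)|\ge e^{-2\pi s_0}\qquad(t\ge3).
\label{cut}
\eeq
Any isolated points at which $D_+$ vanishes are covered by continuity. The right side is the known value of $|S|$ at the breakup threshold $t=\infty$ \cite{MOG,BH}. The argument is similar in spirit to the proof that certain potentials in even dimensions have no purely imaginary resonances \cite{CH}.

We also need the behavior of $S$ at the 3-atom threshold, $|t|\to\infty$ with $\Im t\ge0$. Write $-2t=e^{b-i\gamma}$ with $0\le\gamma\le\pi$. We use the odd contour that descends to $\Im x=-\pi/8$ at $\Re x=1$ and is horizontal thereafter. With $u=|\Re x|$, we have $|1+V|\le c\min(1,e^{u-b})$ and $|V|\le c\min(1,e^{b-u})$ on this contour. Here $c$ stands for constants independent of $t$.

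Normalize a solution by $\sup|\psi|=1$. Inserting this bound into Eq.~(\ref{main}) gives $|\psi|\le c(1+b-u)e^{u-b}$ for $u<b$. A second iteration improves this to
\beq
|\psi|\le c\,e^{u-b}\qquad(u<b).
\label{inner}
\eeq
Thus $|V\psi|\le ce^{-|u-b|}$. It follows from Eq.~(\ref{LS}) that for $u>b$, $\psi$ differs from its asymptotic form by at most $ce^{-\epsilon(u-b)}$, with a fixed $\epsilon>0$.

Now let $|t|\to\infty$ along any sequence, and set $z=x-b+i\gamma$. Since $\psi'$ is also bounded, a subsequence converges locally to a solution of
\beq
(1+e^{-z})\,\phi(z)=\int dz'\,k(z-z')\phi(z'),
\label{limit}
\eeq
with amplitudes $B_\pm=\lim A_\pm(-2t)^{\pm is_0}$. The limit is not zero, for otherwise the two estimates above would force $\sup|\psi|\to0$. The contour in Eq.~(\ref{limit}) can be moved to the real axis, where $\phi=O(e^{2z})$ as $z\to-\infty$. Conservation of flux then gives $|B_+|=|B_-|$. If both amplitudes vanished, $\phi$ would decay exponentially in both directions. Multiplying Eq.~(\ref{limit}) by $\bar\phi'$, integrating, and taking the real part would give $\int dz\,e^{-z}|\phi|^2=0$. So $B_-\ne0$, and the solution is unique up to normalization.

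We have therefore shown that $\sup|\psi|\le c|A_-|$ for large $|t|$, and that uniformly in $\arg t$,
\beq
S(t)\,(-t)^{2is_0}\to(\kappa_*|a_-|)^{-2is_0}.
\label{infty}
\eeq
The constant has been identified by setting $\eta_*=0$ and $\kappa\to0$ in Eq.~(\ref{quant}).

For $t=iy$, we can say more. Pushing the contour down by $\pi/4$ near $\Re x=0$ extends the estimate (\ref{inner}) to the segment $0<w<\pi/2$. There $|\psi|\le c|A_-|/y$ and $|1+V|\le1/y$, so $|v|\le c|A_-|/y^2$. Equations (\ref{flux}) and (\ref{Ji}) now give
\beq
-\tfrac12\ln|S(iy)|=\pi s_0/2+O(y^{-4}),
\label{wigner}
\eeq
which is the familiar threshold law for 3-body recombination \cite{BH,Wang}.

We are now ready to prove that $S$ has a zero in the upper half-plane. The method is the positivity test of the classical moment problem \cite{Akh}. Suppose that there is no zero. Then $\delta(t)$ is analytic for $\Im t>0$, has positive imaginary part by Eq.~(\ref{schur}), and is real for $t<1$. With $\delta(0)=0$, its Herglotz representation is
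\beq
\delta(t)=\int_1^\infty\left(\frac1{t'-t}-\frac1{t'}\right)d\rho(t'),\qquad d\rho\ge0 .
\label{herglotz}
\eeq
There is no term linear in $t$, because Eq.~(\ref{infty}) allows only logarithmic growth. For $t'>3$, we have $d\rho=-\ln|S|\,dt'/2\pi\le s_0\,dt'$ by Eq.~(\ref{cut}). The signed measure $d\sigma=d\rho-s_0\,\theta(t'-3)\,dt'$ is therefore nonnegative on $[1,3]$ and nonpositive beyond. In terms of it,
\beq
\delta(t)=-s_0\ln(1-t/3)+\int_1^\infty\left(\frac1{t'-t}-\frac1{t'}\right)d\sigma(t').
\eeq

Four of the moments $\mu_j=\int t^j\,d\sigma$ are fixed by what we know. All limits below can be taken under the integral by monotone convergence, since $\sigma$ has a definite sign for $t>3$. The slope at $t=0$ gives $\mu_{-2}$. The limit $t\to-\infty$, together with Eqs.~(\ref{gme}) and (\ref{infty}), gives $\mu_{-1}$:
\beq
\mu_{-2}=\delta'(0)-s_0/3,\qquad
\mu_{-1}=s_0\ln(3\kappa_*|a_-|)=1.5186\ \ {\rm mod}\ \pi .
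\label{mu}
\eeq
On the imaginary axis, Eq.~(\ref{wigner}) becomes
\[
\int\frac{y\,d\sigma(t)}{t^2+y^2}=s_0\arctan\frac3y+O(y^{-4})=\frac{3s_0}y-\frac{9s_0}{y^3}+O(y^{-4}),
\]
so $\mu_0=3s_0$ and $\mu_2=9s_0$.

Any function with the same sign as $3-t$ must have a nonnegative integral against $\sigma$. The function $(3-t)/t$ gives $\mu_{-1}\ge s_0$. For a second function, we choose one in which the unknown moment $\mu_1$ does not appear:
\[
\frac{(3-t)(3t-7)^2(3t+23)}{t^2}=-27t^2+1062-\frac{3584}t+\frac{3381}{t^2}.
\]
It gives
\beq
3584\,\mu_{-1}\le1816\,s_0+3381\,\delta'(0)=5421.08 .
\eeq
Together, the two inequalities require $1.006\le\mu_{-1}\le1.5126$. No value in Eq.~(\ref{mu}) lies in this interval, so we have a contradiction. Thus $S$ has a zero $t_0$ with $\Im t_0>0$. Equation (\ref{left}) excludes $\Re t_0\le0$, and we arrive at
\beq
S(t_0)=0,\qquad 0<\arg t_0<\pi/2 .
\label{zero}
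\eeq

The universal function therefore has logarithmic branch points at $-\cot\xi=t_0$ and $\bar t_0$. No polynomial fit in the real angle can reproduce them. The zeros of $S$ cannot accumulate at $t=1$, where $|S|\to1$, or at infinity, by Eq.~(\ref{infty}). At all other real points $S$ is analytic. Hence the zeros $t_j$ are finite in number. Dividing them out and applying Eq.~(\ref{herglotz}) to the quotient, we obtain the dispersion relation
\beq
\delta(t)=\frac1{2i}\sum_{j=1}^N\ln\frac{1-t/t_j}{1-t/\bar t_j}
-\frac t{2\pi}\int_1^\infty dt'\,\frac{\ln|S(t'+i0)|}{t'(t'-t)},\qquad 1\le N<\infty .
\label{disp}
\eeq

We turn to the spectrum. Taking the modulus of Eq.~(\ref{quant}) gives
\beq
s_0\arg\kappa=\eta_*-\tfrac12\ln|S(t)| .
\label{angle}
\eeq
For $a<0$, $t$ lies in the second quadrant, where $|S|<1$. Every trimer is then rotated farther than at unitarity: $\arg\kappa>\eta_*/s_0$. Since $\arg\kappa<\pi/2$, there is no Efimov state for $a<0$ and $\eta_*\ge\eta_c$. For $a>0$, $t$ lies in the fourth quadrant, where $|S|>1$, and every trimer is rotated less far.

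Because $\delta$ is analytic at $t=0$, Eq.~(\ref{quant}) has one solution $\kappa_n\approx\kappa_*e^{(n\pi+i\eta_*)/s_0}$ for each large $n$. Its phase is
\beq
s_0\arg\kappa_n=\eta_*-\frac{\delta'(0)}{a|\kappa_n|}\sin\frac{\eta_*}{s_0}+O(|a\kappa_n|^{-2}).
\label{tower}
\eeq
These states are normalizable for either sign of $a$ if $\eta_*<\eta_c$. For $a>0$ they remain so at $\eta_*=\eta_c$. Just above $\eta_c$, only those with $a|\kappa_n|\lesssim\delta'(0)/(\eta_*-\eta_c)$ remain. For $a>0$ the tower therefore loses its members one at a time, starting with the deepest.

To describe larger $\eta_*$, we write Eq.~(\ref{quant}) for $a>0$ as
\beq
\Omega(t)\equiv S(t)\,t^{2is_0}=e^{2\eta_*}(\kappa_*a)^{-2is_0},\qquad-\pi/2<\arg t<0 .
\label{omega}
\eeq
The function $\Omega$ is meromorphic on the closed quadrant except at $t=0$, $1$, and $\infty$. Near these points, $|\Omega|$ is asymptotically at most $e^{2\eta_c}$, tends to 1, and tends to $e^{4\eta_c}$, respectively. The number of solutions is thus finite for $\eta_*>\eta_c$, except possibly at $\eta_*=2\eta_c$. By Eq.~(\ref{tower}), it grows like $(s_0/\pi)\ln[1/(\eta_*-\eta_c)]$ as $\eta_*$ decreases to $\eta_c$.

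Equation (\ref{zero}) implies that $\Omega$ has a pole at $\bar t_0$, inside the quadrant. Near a pole, a meromorphic function takes every sufficiently large value. There is therefore a constant $\eta_0$ such that for $\eta_*>\eta_0$, an Efimov state exists for every $a>0$ and every $\kappa_*$. Moreover $|\Omega|=1$ for $0<t<1$, so $|\Omega|$ takes every value above 1 inside the quadrant. Hence for every $\eta_*>0$ there are intervals of positive $a$ with an Efimov state. As $\eta_*\to\infty$, the energy of the surviving state tends to
\beq
E_\infty=-\frac1{\bar t_0^{\,2}}\,\frac{\hbar^2}{ma^2},
\label{Einf}
\eeq
where we have restored the units. At $\eta_*=\infty$ it is an exact, square-integrable solution of Eq.~(\ref{stm}) with a purely incoming wave at short distances. Its energy scales like that of the dimer, and all dependence on $\kappa_*$ has disappeared. This does not conflict with Ref.~\cite{Werner}, because $E_\infty\to0$ as $a\to\infty$.

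Equation (\ref{quant}) also ties these states to the resonances at negative scattering length. It is invariant under
\beq
a\to-a,\qquad\kappa\to e^{i\pi}\kappa,\qquad\eta_*\to\eta_*+\pi s_0 .
\eeq
The resonances for $a<0$ are the solutions with $-\pi<\arg\kappa<-\pi/2$, reached by continuing through the 3-atom continuum. They therefore have exactly the same energies as the normalizable trimers with scattering length $|a|$ and inelasticity $\eta_*+\pi s_0$. In particular, $E_\infty$ is also a resonance energy of the fully absorbing system with $a<0$.

Two questions remain open. We have proved $N\ge1$ but not $N=1$, although the single resonance found numerically at each $a<0$ in Ref.~\cite{Dawid} suggests that the zero is unique. We have also not computed $t_0$ or $\eta_0$. If the branch point reported in Ref.~\cite{Wang} is the one established here, then $|E_\infty|\approx0.2\,\hbar^2/ma^2$. We have not verified this identification.

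We have extended Efimov's universal function to complex angles through Eqs.~(\ref{fred}) and (\ref{disp}), which makes the universal equation usable for any strength of the losses. The critical inelasticity found at unitarity applies unchanged at every negative scattering length. At positive scattering length it only cuts off the infinite tower. The universal function has a branch point on the physical sheet, and this singularity is a trimer that persists even when every wave reaching short distances is absorbed.

\end{document}
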